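\documentclass[12pt]{amsart}

\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{defn}[theorem]{Definition}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{rem}[theorem]{Remark}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{pbm}[theorem]{Problem}

\newcommand{\ad}{\operatorname{ad}}
\newcommand{\Der}{\operatorname{Der}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\grad}{\operatorname{grad}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\frakg}{\mathfrak{g}}
\newcommand{\frakh}{\mathfrak{h}}

\title[Multiderivations and adjoint quotient maps]
{Interpolation, multiderivations, and adjoint quotient maps of arbitrary type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
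Yoshinaga proved that, for a simple Lie algebra of type ADE,
Gauss-Manin differentiation of the Kostant-Kirillov form identifies
the invariant multiderivations of multiplicity five with the second
relative de Rham cohomology of the adjoint quotient map.
We give a short proof in which the cocycles are constructed from
$\ad x$ by Lagrange interpolation. It applies to every simple Lie
algebra, and the multiplicity is five in all types.
\end{abstract}

\maketitle

\section{Introduction}

The role of the multiplicity five can already be seen for
$\frakg=\mathfrak{sl}_2$. In suitable coordinates the adjoint
quotient map is $P=x_1^2+x_2^2+x_3^2$, and the Kostant-Kirillov form
on its fibers is, up to a constant, $\zeta=\sigma/P$, where
$$
\sigma=x_1\,dx_2\wedge dx_3+x_2\,dx_3\wedge dx_1+x_3\,dx_1\wedge dx_2.
$$
The vector field $x_1^{2k+1}\partial_1$ on the Cartan subalgebra
$\{x_2=x_3=0\}$ extends to $P^k\sum_i x_i\partial_i$. Modulo $dP$, the
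Lie derivative of $\zeta$ along this extension is $P^{k-1}\sigma$.
\begin{itemize}
\item[(i)] For $x_1\partial_1$ we get $\sigma/P$, which has a pole.
\item[(ii)] For $x_1^3\partial_1$ we get the polynomial form $\sigma$.
Its differential $3\,dx_1\wedge dx_2\wedge dx_3$ is not a multiple of $dP$.
\item[(iii)] For $x_1^5\partial_1$ we get $P\sigma$, and
$d(P\sigma)=\frac52\,dP\wedge\sigma$.
\end{itemize}
Thus vanishing to order three gives a polynomial form, and vanishing
to order five gives a relative cocycle.

M. Yoshinaga \cite{yos-adj} showed that this pattern persists in
type ADE. If $\chi$ is the adjoint quotient map and $\A$ is the Weyl
arrangement, then differentiation of $\zeta$ gives an isomorphism
$D(\A,5)^W\cong H^2(\Omega_\chi^\bullet)$. His proof, the only one
we know of, combines Vey's comparison theorem \cite{vey}, Broer's
restriction theorem for small representations \cite{bro}, the
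Borel-Hirzebruch description of $H^2(G/T)$ \cite{bh}, and Terao's
theorem on the Hodge filtration \cite{ter-hodge}. The restriction
on the type comes from Broer's theorem, since $\wedge^2\frakg^*$ is
small only in type ADE.

Here we prove the isomorphism without these four theorems, and for
all types. The main step is Proposition \ref{prop:ext}, which divides
an operator by $(\ad x)^2$ in two ways and observes that the two
resulting denominators are coprime. Apart from textbook Lie theory,
we rely only on the classical invariant theory of Chevalley and
Solomon, which \cite{yos-adj} also uses.

In \S\ref{sec:multi} we prove one statement about multiplicity five
and one about multiplicity three. In \S\ref{sec:rel} we state the
theorem and deduce it from them. In \S\ref{sec:rem} we record the
origin of each step and what remains open.

\section{Multiderivations of Weyl arrangements}
\label{sec:multi}

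\subsection{Invariant vector fields}
\label{subsec:inv}

Let $\frakg$ be a complex simple Lie algebra with Killing form $I$
and adjoint group $G$, whose action we write as $gx$. Fix a maximal
torus $T$ with Lie algebra $\frakh$, and let
$\frakg=\frakh\oplus\bigoplus_{\alpha\in\Phi}\frakg_\alpha$ be the root
decomposition. We write $\Phi^+$ for a set of positive roots,
$W=N_G(T)/T$ for the Weyl group, and $s_\alpha$ for the reflection in
$H_\alpha=\ker\alpha$. Put $\A=\{H_\alpha\mid\alpha\in\Phi^+\}$ and
$S=\bC[\frakh]$. All differential forms are algebraic.

We use two classical results.
\begin{itemize}
\item (Chevalley; see \cite[Ch.~V, \S5 and Ch.~VIII, \S8]{bou}.)
Restriction identifies $\bC[\frakg]^G$ with $S^W$. This is a polynomial
ring $R=\bC[P_1,\dots,P_\ell]$ on $\ell=\dim\frakh$ homogeneous
generators, whose Jacobian on $\frakh$ is a nonzero constant times
$\prod_{\alpha\in\Phi^+}\alpha$.
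\item (Solomon \cite{sol}.) Every $W$-invariant polynomial $p$-form on
$\frakh$ is an $R$-linear combination of the forms
$dP_{i_1}\wedge\dots\wedge dP_{i_p}$.
\end{itemize}

We view a vector field $\delta\in\Der_S$ as a polynomial map
$\frakh\to\frakh$, so that $\delta\lambda=\lambda\circ\delta$ for
$\lambda\in\frakh^*$. Invariant vector fields are then equivariant maps.

\begin{defn}
For $m\geq 0$, put
$$
D(\A,m)=\{\delta\in\Der_S\mid
\delta\alpha\in\alpha^mS\text{ for all }\alpha\in\Phi\},
\qquad D(\A)=D(\A,1).
$$
\end{defn}

A nonzero rational function on $\frakh$ has even order along
$H_\alpha$ if $s_\alpha$ fixes it, and odd order if $s_\alpha$ changes
its sign. If $\delta$ is $W$-invariant, then $s_\alpha$ changes the
sign of $\delta\alpha$. In particular $\Der_S^W=D(\A)^W$.

By Solomon's theorem for $p=1$, every $\delta\in D(\A)^W$ has the form
$\sum_i r_i\grad P_i$ with $r_i\in R$, the gradient being taken with
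respect to $I$. The same expression on $\frakg$ defines a
$G$-equivariant polynomial map
$$
\widetilde\delta:\frakg\longrightarrow\frakg .
$$
It extends $\delta$, because at $h\in\frakh$ the gradient of $P_i$ on
$\frakg$ is fixed by $T$, hence lies in $\frakh$ and equals the
gradient on $\frakh$.

\begin{lem}
\label{lem:five}
If $\delta\in D(\A,5)^W$, then $d\delta=\sum_i\delta_i\,dP_i$ with
$\delta_i\in D(\A,3)^W$.
\end{lem}

\begin{proof}
Take $\delta_i=\partial\delta/\partial P_i$, a $W$-equivariant rational
map $\frakh\to\frakh$. By the formula for the Jacobian, the only poles
of the vector field $\partial/\partial P_i$, and hence of $\delta_i$,
are at most simple ones along the $H_\alpha$. Fix $\alpha$. Since
$\partial/\partial P_i$ lowers the order along $H_\alpha$ by at most
two, $\delta_i\alpha=\partial(\delta\alpha)/\partial P_i$ has order at
least three. If $\lambda\in\frakh^*$ is fixed by $s_\alpha$, then so is
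$\delta_i\lambda$, which therefore cannot have a simple pole along
$H_\alpha$. These $\lambda$ together with $\alpha$ span $\frakh^*$.
So $\delta_i$ has no poles, and it lies in $D(\A,3)^W$.
\end{proof}

\subsection{Dividing by $(\ad x)^2$}
\label{subsec:div}

\begin{prop}
\label{prop:ext}
Let $\delta\in D(\A,3)^W$. For $h\in\frakh$, let $a(h)\in\End(\frakg)$
be zero on $\frakh$ and multiplication by $(\delta\alpha/\alpha^2)(h)$
on $\frakg_\alpha$. Then $a$ extends to a $G$-equivariant polynomial map
$A:\frakg\to\End(\frakg)$.
\end{prop}

\begin{proof}
Let $\calE$ be the $R$-algebra of those maps $\frakh\to\End(\frakg)$
which have a $G$-equivariant polynomial extension to $\frakg$. Such an
extension is unique, as $G\frakh$ is dense. The map $X:h\mapsto\ad h$
belongs to $\calE$. So does $X^2a$, which equals $h\mapsto\ad\delta(h)$
and is extended by $x\mapsto\ad\widetilde\delta(x)$. Therefore
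\begin{equation}
\label{eq:const}
p(X^2)\,a-p(0)\,a\in\calE\qquad\text{for every }p(t)\in R[t].
\end{equation}
Consider the polynomials
$$
q(t)=\prod_{\alpha\in\Phi^+}(t-\alpha^2),\qquad
r(t)=\sum_{\alpha\in\Phi^+}\frac{\delta\alpha}{\alpha^3}\cdot
\frac{q(t)}{t-\alpha^2}
$$
in $S[t]$. Each factor of $q$ and each summand of $r$ is unchanged
when $\alpha$ is replaced by $-\alpha$. So $W$ permutes them, and
$q,r\in R[t]$. For every root $\alpha$ we have $q(\alpha^2)=0$ and
$r(\alpha^2)=q'(\alpha^2)\,\delta\alpha/\alpha^3$. Comparing eigenvalues
on $\frakh$ and on each $\frakg_\alpha$ gives
$$
q(X^2)\,a=0,\qquad q'(X^2)\,a=X\,r(X^2).
$$
By (\ref{eq:const}), the maps $q(0)a$ and $q'(0)a$ belong to $\calE$.
By uniqueness, their extensions $A_0$ and $A_1$ satisfy
\begin{equation}
\label{eq:two}
q'(0)A_0=q(0)A_1.
\end{equation}

Now $q(0)=\pm\prod_{\alpha\in\Phi^+}\alpha^2$, whereas
$q'(0)\equiv\pm\prod_{\beta\in\Phi^+\setminus\{\alpha\}}\beta^2
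\not\equiv0$ modulo any $\alpha\in\Phi^+$. So $q(0)$ and $q'(0)$ are
coprime in $S$. They are also coprime in $\bC[\frakg]$: a nonconstant
common factor would be homogeneous, and would thus restrict to a
nonconstant common factor in $S$. By (\ref{eq:two}), $q(0)$ divides
every matrix entry of $A_0$, and we take $A=A_0/q(0)$.
\end{proof}

\section{Relative de Rham cohomology in degree two}
\label{sec:rel}

\subsection{The Gauss-Manin derivative of the Kostant-Kirillov form}
\label{subsec:gm}

In K. Saito's theory \cite{sai-per}, the relative de Rham cohomology of
the semi-universal deformation of a singularity is described by
differentiating a single class, the primitive form. A simple
singularity has its semi-universal deformation on a slice in a Lie
algebra of type ADE, and H. Yamada \cite{yam} found that the
Kostant-Kirillov form restricts to the primitive form there.
Yoshinaga's theorem is the counterpart for the whole Lie algebra.

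Let $\chi:\frakg\to B=\Spec R$ be the adjoint quotient map, and let
$$
\Omega_\chi^\bullet=\Omega_\frakg^\bullet\Big/
\sum_i dP_i\wedge\Omega_\frakg^{\bullet-1}
$$
be its relative de Rham complex, a complex of $R$-modules. We write
$\Omega_{U/B}^\bullet$ for the same complex formed on the affine open
set $U\subset\frakg$ of regular semisimple elements. On $U$ the map
$\chi$ is smooth, and its fibers are the orbits $Gh$ with $h\in\frakh$
regular. Hence an element of $\Omega_{U/B}^\bullet$ is determined by its
restrictions to these orbits. The Kostant-Kirillov form is the closed
form $\zeta\in\Omega_{U/B}^2$ given by
$$
\zeta_x([y,x],[z,x])=I(x,[y,z]).
$$

An element $\delta\in D(\A)^W$ preserves $R$, so it defines a vector
field on $B$, and $\widetilde\delta$ is a lift of that field to $\frakg$.
The Gauss-Manin derivative of $\zeta$ is the Lie derivative
$$
\nabla_\delta\zeta=\mathcal{L}_{\widetilde\delta}\,\zeta\in\Omega_{U/B}^2.
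$$
Its cohomology class does not depend on the lift.

\begin{theorem}
\label{thm:main}
Let $\frakg$ be a complex simple Lie algebra of any type. Restriction
to $U$ identifies $H^2(\Omega_\chi^\bullet)$ with a submodule of
$H^2(\Omega_{U/B}^\bullet)$, and $\delta\mapsto[\nabla_\delta\zeta]$
gives an isomorphism of $S^W$-modules
$$
D(\A,5)^W\stackrel{\cong}{\longrightarrow}H^2(\Omega_\chi^\bullet).
$$
\end{theorem}

In type ADE this is the main theorem of \cite{yos-adj}.

\subsection{Proof of the isomorphism}
\label{subsec:proof}

We compute with forms after pulling them back by
$$
\mu:G\times\frakh\longrightarrow\frakg,\qquad \mu(g,h)=\mu_h(g)=gh.
$$
The differential of $\mu$ at $(1,h)$ is
\begin{equation}
\label{eq:dmu}
\frakg\oplus\frakh\ni(y,v)\longmapsto[y,h]+v.
\end{equation}
It is surjective for regular $h$, so $\mu^*$ is injective on
$\Omega_\frakg^\bullet$. Moreover $\mu^*$ takes $G$-invariant forms to
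left invariant ones, and $P_i(\mu(g,h))=P_i(h)$.

For $u\in\frakg$, let $\kappa(u)$ be the left invariant $2$-form on $G$
with value $(y,z)\mapsto I(u,[y,z])$ at $1$. Up to sign, it is the
differential of the left invariant $1$-form $I(u,\cdot)$. Whitehead's
lemmas $H^1(\frakg,\bC)=H^2(\frakg,\bC)=0$ (see \cite{ce}) therefore say
that $\kappa$ is a linear isomorphism from $\frakg$ onto the space of
closed left invariant $2$-forms on $G$. For
$\delta=\sum_jf_ju_j\in\Der_S$, with $f_j\in S$ and $u_j\in\frakh$, we
get a $2$-form on $G\times\frakh$,
\begin{equation}
\label{eq:kappa}
\kappa(\delta)=\sum_jf_j\,\kappa(u_j),\qquad\text{with}\qquad
d\kappa(\delta)=\sum_jdf_j\wedge\kappa(u_j).
\end{equation}

\begin{lem}
\label{lem:gm}
For $\delta\in D(\A)^W$ and regular $h\in\frakh$, we have
$\mu_h^*\nabla_\delta\zeta=\kappa(\delta(h))$. The map
$D(\A)^W\to H^2(\Omega_{U/B}^\bullet)$,
$\delta\mapsto[\nabla_\delta\zeta]$, is $R$-linear and injective.
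\end{lem}

\begin{proof}
By definition $\mu_h^*\zeta=\kappa(h)$. Since
$\widetilde\delta(gh)=g\delta(h)$, the map $\mu$ carries the vector field
$(0,\delta)$ to $\widetilde\delta$. So $\mu_h^*\nabla_\delta\zeta$ is the
derivative of the linear map $h\mapsto\kappa(h)$ along $\delta$, namely
$\kappa(\delta(h))$. This also gives $R$-linearity.

Suppose that the class is zero. Then the $G$-invariant form
$\nabla_\delta\zeta|_{Gh}$ equals $d\tau$ for some $1$-form $\tau$ on
$Gh$, and by complete reducibility we may take $\tau$ invariant. The
tangent space $\bigoplus_\alpha\frakg_\alpha$ of $Gh$ at $h$ has no
nonzero $T$-invariant linear form, so $\tau=0$. Thus $\delta(h)=0$ for
all regular $h$.
\end{proof}

\begin{lem}
\label{lem:rep}
Every class in $H^2(\Omega_\chi^\bullet)$ is represented by a
$G$-invariant form $\eta\in\Omega_\frakg^2$ such that
$\eta_h(\frakh,\frakg)=0$ for all $h\in\frakh$.
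\end{lem}

\begin{proof}
Let $Z$ be the space of all $\eta\in\Omega_\frakg^2$ such that
$d\eta=\sum_idP_i\wedge\eta_i$ for some $\eta_i\in\Omega_\frakg^2$.
It is a sum of finite dimensional $G$-modules, so $Z=Z^G+\frakg Z$.
An element $y\in\frakg$ acts by the Lie derivative along the vector
field $\xi(x)=[x,y]$, which kills each $P_i$. By Cartan's formula,
$$
\mathcal{L}_\xi\eta=d\iota_\xi\eta-\sum_idP_i\wedge\iota_\xi\eta_i,
$$
and this represents the zero class. So every class has an invariant
representative $\eta$.

By Solomon's theorem, we can subtract an $R$-linear combination of the
$dP_i\wedge dP_j$ to achieve $\eta_h(\frakh,\frakh)=0$ for all
$h\in\frakh$. Finally $\eta_h(\frakh,\frakg_\alpha)=0$ by $T$-invariance.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
{\em From derivations to cocycles.}
For $\delta\in D(\A,3)^W$, take $A$ as in Proposition \ref{prop:ext}
and put
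$$
(\omega_\delta)_x(u,v)=I(u,A(x)v)\qquad(x,u,v\in\frakg).
$$
At $x=h\in\frakh$ this bilinear form has $\frakh$ in its kernel. It is
alternating there, because $I$ pairs $\frakg_\alpha$ only with
$\frakg_{-\alpha}$, and $a(h)$ has opposite eigenvalues on these two
spaces. By equivariance and density, $\omega_\delta$ is a
$G$-invariant polynomial $2$-form on $\frakg$. Since $a(h)$ commutes
with $\ad h$ and $(\ad h)^2a(h)=\ad\delta(h)$, we have
$$
(\omega_\delta)_h([y,h],[z,h])=-I(y,[\delta(h),z])=I(\delta(h),[y,z]).
$$
In view of (\ref{eq:dmu}), this means that
\begin{equation}
\label{eq:pull}
\mu^*\omega_\delta=\kappa(\delta).
\end{equation}
By Lemma \ref{lem:gm}, the image of $\omega_\delta$ in $\Omega_{U/B}^2$
is $\nabla_\delta\zeta$.

If $\delta\in D(\A,5)^W$, then Lemma \ref{lem:five} and
(\ref{eq:kappa}) give $d\kappa(\delta)=\sum_idP_i\wedge\kappa(\delta_i)$
with $\delta_i\in D(\A,3)^W$. As $\mu^*$ is injective,
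$$
d\omega_\delta=\sum_idP_i\wedge\omega_{\delta_i}.
$$
Thus the injective map $\delta\mapsto[\nabla_\delta\zeta]$ factors as
$$
D(\A,5)^W\longrightarrow H^2(\Omega_\chi^\bullet)
\longrightarrow H^2(\Omega_{U/B}^\bullet),
$$
where the first arrow is $\delta\mapsto[\omega_\delta]$. Both assertions
of the theorem follow once this arrow is shown to be surjective.

\smallskip
{\em From cocycles to derivations.}
Let $\eta$ be as in Lemma \ref{lem:rep}, with
$d\eta=\sum_idP_i\wedge\eta_i$. For each $h\in\frakh$ the left invariant
form $\mu_h^*\eta$ is closed, since the $P_i\circ\mu_h$ are constant.
Hence there is a unique $\delta(h)\in\frakg$ such that
$$
\eta_h([y,h],[z,h])=I(\delta(h),[y,z])\qquad(y,z\in\frakg).
$$
It depends polynomially on $h$, as $\kappa^{-1}$ is linear. Uniqueness
gives $\delta(nh)=n\delta(h)$ for $n\in N_G(T)$, and the case $n\in T$
shows that $\delta(h)\in\frakh$. So $\delta\in D(\A)^W$. Because
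$\eta_h(\frakh,\frakg)=0$, we get $\mu^*\eta=\kappa(\delta)$, and therefore
$$
d\kappa(\delta)=\sum_idP_i\wedge\mu^*\eta_i.
$$

Fix a root $\alpha$, and let $\partial$ denote differentiation along
the coroot $\alpha^\vee$. Choose $e_{\pm\alpha}\in\frakg_{\pm\alpha}$ with
$I(e_\alpha,e_{-\alpha})=1$, so that
$I(u,[e_\alpha,e_{-\alpha}])=\alpha(u)$ for $u\in\frakh$. Evaluate the
last display at $(1,h)$ on the vectors $(0,\alpha^\vee)$, $(e_\alpha,0)$,
$(e_{-\alpha},0)$. By (\ref{eq:dmu}) and (\ref{eq:kappa}), the result is
the identity
$$
\partial(\delta\alpha)=
-\alpha^2\sum_i(\partial P_i)\,\eta_i(e_\alpha,e_{-\alpha})
$$
in $S$. Each $\partial P_i$ changes sign under $s_\alpha$, so the right
hand side is divisible by $\alpha^3$. If $\delta\alpha\neq0$, its order
$m$ along $H_\alpha$ is odd, and $\partial(\delta\alpha)$ has order $m-1$.
Hence $m-1\geq3$, and so $m\geq5$. Thus $\delta\in D(\A,5)^W$. By
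(\ref{eq:pull}) we have $\mu^*\eta=\mu^*\omega_\delta$, so
$\eta=\omega_\delta$.
\end{proof}

H. Terao (\cite[Theorem 1.1]{ter-multi}, \cite[Theorem 1.2]{ter-hodge})
proved that $D(\A,2k+1)^W$ is a free $S^W$-module with a homogeneous
basis of polynomial degrees $kh_W+\deg P_i-1$ $(1\leq i\leq\ell)$, where
$h_W$ is the Coxeter number. This was not needed above. As in
\cite{yos-adj}, the isomorphism transfers it to cohomology. If linear
functions on $\frakg$ and their differentials are given degree one,
then $\delta\mapsto\omega_\delta$ preserves degrees by (\ref{eq:pull}),
and we obtain the following.

\begin{corollary}
\label{cor:free}
For every complex simple Lie algebra, $H^2(\Omega_\chi^\bullet)$ is a
free $S^W$-module of rank $\ell$, with generators of degrees
$2h_W+\deg P_i-1$.
\end{corollary}

\section{Concluding remarks and an open problem}
\label{sec:rem}

Several ideas above come from earlier work. Pulling forms back along
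$(g,h)\mapsto gh$, passing through multiplicity three, and expressing
$d\omega_\delta$ by the derivatives $\partial\delta/\partial P_i$ are all
due to Yoshinaga \cite{yos-adj}, who works on $G/T\times\frakh$.
Lemma \ref{lem:five} is the elementary part of the theory of the
contact order filtration \cite{ter-hodge, yos-prim}. The first half of
Lemma \ref{lem:rep} is a small part of Vey's theorem \cite{vey}, proved
by the standard homotopy argument. Recovering $\delta$ from $\eta$ by
Whitehead's lemmas is the moment map construction of Kirillov, Kostant
and Souriau.

What appears to be new is the interpolation argument of Proposition
\ref{prop:ext}. In \cite{yos-adj}, polynomial forms on $\frakg$ are
obtained from Broer's theorem. Khoroshkin, Nazarov and Vinberg
\cite{knv} have given an extension criterion for arbitrary
representations, proved by examining the generic points of the
discriminant in $\frakg$. Proposition \ref{prop:ext} needs neither
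result, and it involves no computation at a non-semisimple element.

In \cite[\S5]{yos-adj} it was expected that a nonconstant multiplicity
would appear in the non simply laced types. Theorem \ref{thm:main}
shows that the multiplicity is five for long and short roots alike.
This answers the case $k=2$ of the problem, posed there, of describing
$H^k(\Omega_\chi^\bullet)$. Our argument does not treat higher degrees.

\begin{pbm}
Is $H^k(\Omega_\chi^\bullet)$ a free $S^W$-module for $k>2$, and can its
classes be constructed from $\ad x$ by interpolation?
\end{pbm}

\end{document}
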